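# The mean dimension formula for anti-self-dual connections on ℝ⁴ and on amenable covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsukamoto computed the mean dimension of the space of anti-self-dual (ASD) $SU(2)$ connections on the round cylinder $\mathbb R\times S^3$ with curvature bounded by $d$, for all but countably many $d$. We extend his upper bound to every compact simple gauge group and every amenable cover of a closed four-manifold with nonnegative Weitzenböck curvature. When this curvature is positive at one point, we prove equality for all but countably many $d$. On $\mathbb R^4$ we prove equality for every $d$. For $SU(2)$ and the Euclidean norm on curvature, the mean dimension on $\mathbb R^4$ is exactly $d^2/\pi^2$.

## 1. Introduction

Let $X$ be a connected, noncompact, oriented Riemannian four-manifold. Let a countable amenable group $\Gamma$ act on $X$ freely, properly and cocompactly by orientation-preserving isometries. Put
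$$\kappa=(1-b_1+b^+)(X/\Gamma),\qquad \mathcal R=\tfrac13\,\mathrm{scal}-2W^+\in\operatorname{End}\Lambda^+.$$
Let $G$ be a compact connected Lie group with simple Lie algebra $\mathfrak g$ and dual Coxeter number $h^\vee$. Normalize the inner product on $\mathfrak g$ by $-\operatorname{tr}(\operatorname{ad}\xi)^2=2h^\vee|\xi|^2$. For $SU(n)$ we have $h^\vee=n$ and $|\xi|^2=-\operatorname{tr}\xi^2$.

Fix a continuous family of norms $|\cdot|_*$ on $\Lambda^2T^*X\otimes\mathfrak g$, invariant under $\Gamma$ and $\operatorname{Ad}G$. Examples are the Euclidean norm $|\cdot|$ and the operator norm. Let $\mathcal M_d$ be the space of isomorphism classes of ASD connections $A$ on principal $G$-bundles $E\to X$ with $|F_A|_*\le d$ everywhere. By Uhlenbeck compactness, it is compact and metrizable in the $C^\infty_{\rm loc}$ topology. The group $\Gamma$ acts on it by pullback.

Fix a bounded fundamental domain $\Omega$, a point $o\in\Omega$ and a right Følner sequence $S_n\subset\Gamma$. Put $X_n=S_n\Omega$. The *energy density* of a nonempty closed invariant set $\mathcal N\subset\mathcal M_d$ is
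$$\rho(\mathcal N)=\lim_{n\to\infty}\frac1{8\pi^2|S_n|}\sup_{A\in\mathcal N}\int_{X_n}|F_A|^2 .$$
Write $\rho(d)=\rho(\mathcal M_d)$ and $\rho(d-)=\sup_{d'<d}\rho(d')$.

### Previous results

Take $X=\mathbb R\times S^3$ with the round metric, $\Gamma=\mathbb Z$, $G=SU(2)$ and the operator norm. Tsukamoto [T2, Theorem 1.1] proved
$$\operatorname{mdim}\mathcal M_d\le 8\rho(d).$$
Our $\rho$ agrees with his by [T2, Lemma 2.4]. With the lower bound of Matsuo and Tsukamoto [MT2], this gives equality wherever $\rho$ is left continuous.

To my knowledge, this is still the only such formula for ASD connections. For infinite connected sums of $S^4$, estimates were obtained in [T1]. The analogous formula for Brody curves is proved in [MT3, T3].

### New results

The upper metric mean dimension $\overline{\operatorname{mdim}}_M$ below refers to the metric defined in §2.

**Theorem A.** *If $\mathcal R\ge0$, then for every $d\geq 0$ and every nonempty closed invariant $\mathcal N\subset\mathcal M_d$,*
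$$\operatorname{mdim}\mathcal N\le\overline{\operatorname{mdim}}_M\,\mathcal N\le 4h^\vee\rho(\mathcal N)-\kappa\dim G .$$
*With no assumption on $\mathcal R$, the same holds after adding $C_X\dim G$ on the right, where $C_X$ depends only on $(X,\Gamma)$.*

**Theorem B.** *If $\mathcal R\ge0$ and $\mathcal R$ is positive definite at some point, then for every $d>0$,*
$$\operatorname{mdim}\mathcal M_d\ge 4h^\vee\rho(d-)-\kappa\dim G .$$
*Hence $\operatorname{mdim}\mathcal M_d=4h^\vee\rho(d)-\kappa\dim G$ for all but countably many $d$.*

**Theorem C.** *Let $X=\mathbb R^4$ and $\Gamma=\mathbb Z^4$, and let $|\cdot|_*$ be translation invariant. Then for every $G$ and every $d\ge0$,*
$$\operatorname{mdim}\mathcal M_d=\overline{\operatorname{mdim}}_M\,\mathcal M_d=4h^\vee\rho(d)=4h^\vee\rho(1)\,d^2 .$$
*For the Euclidean norm this equals $h^\vee d^2/(2\pi^2)$. For the operator norm and $\operatorname{rank}G\ge3$ it equals $3h^\vee d^2/(2\pi^2)$.*

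The mean dimension of an $\mathbb R^k$-action equals that of its restriction to $\mathbb Z^k$, so these results also apply to the translation flows.

On a cylinder $\mathbb R\times Y$ over a closed three-manifold, $\kappa=0$ and $\mathcal R\cong\operatorname{Ric}_Y$. Theorem A therefore extends [T2, Theorem 1.1] to every $Y$ with $\operatorname{Ric}_Y\ge0$, including $T^3$ and $S^1\times S^2$. Theorem B extends the formula to every $Y$ with $\operatorname{Ric}_Y>0$.

The manifold $\#^k(S^1\times S^3)$ has conformally flat metrics of positive scalar curvature. Every infinite amenable group on $k$ generators thus occurs in Theorem B, with the formula $4h^\vee\rho(d)+(k-1)\dim G$. In this way both terms of the Atiyah–Hitchin–Singer dimension formula [AHS] appear.

I do not determine whether the exceptional set in Theorem B is empty.

### Method

The arguments of [MT2, T2] rely on $\mathcal R$ being uniformly positive and on non-flat connections being irreducible. Both properties fail on $\mathbb R^4$.

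We keep Tsukamoto's idea of using metric mean dimension, but replace instanton approximation by a linear estimate iterated over scales (§3). For the lower bound, we solve the ASD equation without a spectral gap (§4). We then convert von Neumann dimension into mean dimension by a lemma from convex geometry (§5). For algebraic actions, such a relation is due to Li and Liang [LL]. Reducible connections on $\mathbb R^4$ are treated in §6.

## 2. Preliminaries

Laplacians are nonnegative, and $N_R(U)$ is the open $R$-neighbourhood of $U$. For fixed $R$, the number of $\gamma\notin S_n$ such that $\gamma\Omega$ meets $N_R(X_n)$ is $o(|S_n|)$. The $C^k$ norms are supremum norms of covariant derivatives. In radial gauges on small balls, elements of $\mathcal M_d$ have uniformly bounded derivatives of all orders. Local elliptic estimates are therefore uniform over $\mathcal M_d$.

### Mean dimension

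For open $U\subset X$, let $\delta_U(A,B)=\inf_g\sup_U|g(B)-A|$, the infimum being over bundle isomorphisms on $U$ (with $\inf\emptyset=\infty$). Then
$$\operatorname{dist}=\sum_{j\ge1}2^{-j}\min(1,\delta_{N_j(o)})$$
is a metric inducing the topology of $\mathcal M_d$. Put $\operatorname{dist}_n(A,B)=\max_{\gamma\in S_n}\operatorname{dist}(\gamma^*A,\gamma^*B)$. For integers $R\geq 1$,
$$\operatorname{dist}_n\le2^{-R}+\delta_{N_R(X_n)}.\tag{1}$$

Let $w_n(\varepsilon)$ be the least dimension of a polyhedron receiving a continuous map from $\mathcal N$ with fibres of $\operatorname{dist}_n$-diameter $<\varepsilon$. Let $\#_n(\varepsilon)$ be the least number of sets of $\operatorname{dist}_n$-diameter $<\varepsilon$ covering $\mathcal N$. Following [G, LW],
$$\operatorname{mdim}\mathcal N=\lim_{\varepsilon\to0}\lim_n\frac{w_n(\varepsilon)}{|S_n|},\qquad
\overline{\operatorname{mdim}}_M\,\mathcal N=\limsup_{\varepsilon\to0}\lim_n\frac{\log\#_n(\varepsilon)}{|S_n|\log(1/\varepsilon)}.$$
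The Lindenstrauss–Weiss theorem states that $\operatorname{mdim}\le\overline{\operatorname{mdim}}_M$. See [LW, Theorem 4.2], and [L, §§3, 5, 6] for infinite amenable groups.

### Random connections and the index

For a continuous function $t$ on $\mathcal N$, taking limits of empirical measures gives
$$\lim_n\frac1{|S_n|}\max_{A\in\mathcal N}\sum_{\gamma\in S_n}t(\gamma^*A)=\max_\mu\int t\,d\mu,\tag{2}$$
where $\mu$ runs over invariant probability measures on $\mathcal N$. An ergodic measure attains the maximum. In particular,
$$\rho(\mathcal N)=\max_\mu e(\mu),\qquad e(\mu)=\frac1{8\pi^2}\,\mathbb E_\mu\int_\Omega|F_A|^2.$$

A *framed* connection is a connection together with a point of $E_{\gamma o}$ for each $\gamma\in\Gamma$. Framed connections form a compact $\Gamma$-space over $\mathcal M_d$ and have no nontrivial automorphisms. By amenability, invariant measures lift to this space, and ergodic measures have ergodic lifts. We tacitly use such lifts.

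Consider bounded measurable equivariant fields $A\mapsto Z_A$ of operators on $L^2$ sections over $X$. They carry the faithful normal trace $\tau(Z)=\mathbb E_\mu\operatorname{Tr}(1_\Omega Z1_\Omega)$; the identity $\tau(Z^*Z)=\tau(ZZ^*)$ follows from invariance of $\mu$. The same applies on $\ell^2(\Gamma)^m$, with the identity element in place of $\Omega$. The dimension $\dim_\mu$ of a field of closed subspaces is the trace of its projection. It satisfies rank–nullity, and it is continuous along monotone sequences of fields of finite $\dim_\mu$ [A, C].

For ASD $A$, let
$$D=d_A^*\oplus\sqrt2\,d_A^+:\ \Omega^1(\operatorname{ad}E)\to(\Omega^0\oplus\Omega^+)(\operatorname{ad}E).$$
This is a twisted Dirac operator [AHS], and
$$DD^*=\nabla_A^*\nabla_A\oplus\Delta_+,\qquad \Delta_+=2d_A^+d_A^*=\nabla_A^*\nabla_A+\mathcal R .$$
Let $\mathcal H=\mathcal H_A$ be the $L^2$ kernel of $D$, let $\Pi$ be the orthogonal projection onto it, and put $\beta(\mu)=\dim_\mu\mathcal H$. In $L^2$,
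$$\ker d_A^+=\mathcal H\oplus\overline{d_AC_c^\infty}.\tag{3}$$

**Lemma 1.** *If $\mathcal R\ge0$, then $\beta(\mu)=4h^\vee e(\mu)-\kappa\dim G$. In general $\beta(\mu)$ exceeds this number by at most $C_X\dim G$.*

*On $\mathbb R^4$, let $\mathcal V\subset\operatorname{ad}E$ be a measurable equivariant field of parallel subbundles. Then the space $\mathcal H(\mathcal V)$ of $\mathcal V$-valued elements of $\mathcal H$ satisfies $\dim_\mu\mathcal H(\mathcal V)=\frac1{4\pi^2}\mathbb E_\mu\int_\Omega|F_{\mathcal V}|^2$.*

*Proof.* This is the $L^2$ index theorem of Atiyah and Connes [A, C]. By polar decomposition of $D$, for all $t>0$,
$$\dim_\mu\ker D-\dim_\mu\ker D^*=\tau(e^{-tD^*D})-\tau(e^{-tDD^*}).$$
As $t\to0$, the difference of the pointwise heat traces tends to the local index form, uniformly in $A$ [BGV]. For coefficients in a Euclidean bundle $\mathcal V$, this form is [AHS]
$$-2p_1(\mathcal V)-\tfrac12\operatorname{rk}\mathcal V\,\big(\mathrm{Euler}(X)+\tfrac13p_1(X)\big).$$
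For an ASD connection, $-2p_1(\mathcal V)=\frac1{4\pi^2}|F_{\mathcal V}|^2\,d\mathrm{vol}$. Also $|F_{\operatorname{ad}E}|^2=2h^\vee|F_A|^2$.

Parallel $L^2$ sections vanish because $X$ has infinite volume. So $\ker D^*=\ker\Delta_+$, and this is zero when $\mathcal R\ge0$. In general, Kato's inequality gives $\Delta|\phi|\le\|\mathcal R\|_\infty|\phi|$ for $\phi\in\ker\Delta_+$. Hence $\|\phi\|_\infty\le C\|\phi\|_2$ with $C$ depending only on $X$. This gives $\dim_\mu\ker\Delta_+\le C_X\dim G$. ∎

### Exact forms and holonomy

Call a smooth $w\in\Omega^1(\operatorname{ad}E)$ *exact* if $w=d_Au$, with no growth condition on $u$. Fix an exhaustion $O_1\subset O_2\subset\cdots$ of $X$ by compact connected smooth domains containing $N_1(\Omega)$.

A smooth $L^2_{\rm loc}$ limit of forms $d_Au_k$ is exact. Indeed, choose $j$ so large that every parallel section on $O_j$ extends to a parallel section on $X$. Normalize $u_k$ to be orthogonal on $O_j$ to these sections. The Poincaré inequality on each $O_i$, $i\ge j$, shows that $u_k$ converges locally.

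The next lemma adapts an argument of Cheeger and Gromov [CG].

**Lemma 2.** *For $\mu$-almost every $A$, no nonzero element of $\mathcal H_A$ is exact.*

*Proof.* Let $\mathcal H^e\subset\mathcal H$ be the closed subspace of exact elements. Take a cutoff $\chi$ equal to $1$ on $N_1(X_n)$ and supported in $N_2(X_n)$, with $|d\chi|\le2$. Let $\partial_n$ be the set of $\gamma$ such that $\gamma\Omega$ meets $\operatorname{supp}d\chi$. Then $|\partial_n|=o(|S_n|)$.

Let $\mathcal H'\subset\mathcal H^e$ consist of those $w$ that can be written as $d_Au$ with $u(\gamma o)=0$ for all $\gamma\in\partial_n$. It is closed and has codimension at most $|\partial_n|\dim G$. For $w\in\mathcal H'$, use $d_A^*w=0$, and bound $u$ on $\gamma\Omega$ by integrating $w$ from $\gamma o$. With elliptic estimates this gives
$$\int\chi|w|^2=-\int\langle w,d\chi\otimes u\rangle\le C\sum_{\gamma\in\partial_n}\int_{N_C(\gamma o)}|w|^2.$$
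Sum over an orthonormal basis of $\mathcal H'$. Since $\operatorname{tr}\Pi(x,x)\le C$, the total is $O(|\partial_n|)$. The orthogonal complement of $\mathcal H'$ in $\mathcal H^e$ contributes at most its dimension. Taking expectations gives $|S_n|\dim_\mu\mathcal H^e=O(|\partial_n|)$, so $\dim_\mu\mathcal H^e=0$. ∎

Choose a $C^1$-dense sequence of loops at $o$, and a frame at $o$. Let $\operatorname{hol}_k(A)\in G^k$ be the holonomies of the first $k$ loops. The group $G$ acts on $G^k$ by conjugation. For large $k$, the stabilizer of $\operatorname{hol}_k(A)$ is the automorphism group $\operatorname{Aut}A$, because descending chains of closed subgroups of $G$ terminate.

For each $k$, choose a countable $C^1$-dense set of smooth invariant functions on $G^k$ and compose them with $\operatorname{hol}_k$. List all the resulting functions as $W_1,W_2,\dots$. They are continuous on $\mathcal M_d$, and uniformly in $A$,
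$$W_i(A+a)=W_i(A)+dW_i(a)+O_i(\|a\|_\infty^2).\tag{4}$$
The functional $dW_i$ kills exact forms and is bounded by a multiple of the supremum norm on a fixed compact set.

**Lemma 3.** *Let $w$ be a smooth $\operatorname{ad}E$-valued one-form.*

*(a) If $d\operatorname{hol}_k(w)$ is tangent to the $G$-orbit for all large $k$, then $w$ is exact.*

*(b) If $w$ is $\operatorname{Aut}A$-invariant and $dW_i(w)=0$ for all $i$, then $w$ is exact.*

*Proof.* (a) The elements of $\mathfrak g$ whose infinitesimal action equals $d\operatorname{hol}_k(w)$ form a decreasing sequence of nonempty affine spaces. These have a common element. After subtracting from $w$ a suitable $d_Au_0$, the first variation of holonomy vanishes on the chosen loops, and hence on all loops. The solution of $\nabla_{\dot c}u=w(\dot c)$, $u(o)=0$, along a path $c$ then depends only on the endpoint. It satisfies $d_Au=w$.

(b) For large $k$, the slice theorem identifies a neighbourhood of the orbit of $\operatorname{hol}_k(A)$ with $G\times_HN$, where $H=\operatorname{Aut}A$ and $N$ is the normal space. The normal component $z$ of $d\operatorname{hol}_k(w)$ is $H$-fixed. So $\langle\cdot,z\rangle$, cut off on $N$, extends to a smooth invariant function on $G^k$. The hypothesis gives $|z|^2=0$, and (a) applies. ∎

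## 3. The upper bound

Theorem A follows from Lemma 1 and the next proposition, which needs no curvature assumption.

**Proposition 4.** *$\overline{\operatorname{mdim}}_M\,\mathcal N\le\beta^*$, where $\beta^*$ is the supremum of $\beta(\mu)$ over invariant probability measures on $\mathcal N$.*

*Proof.* Fix a $\Gamma$-invariant locally finite cover by small balls $V_\alpha$, with an invariant partition of unity $\chi_\alpha$.

**Step 1: a coarse cover.** *For $r>0$ and bounded open $U$, the space $\mathcal M_d$ is covered by $\exp(C_r\operatorname{vol}N_1(U))$ sets of $\delta_U$-diameter $<r$.*

For each connection, choose radial gauges on the $V_\alpha$. The connection forms and transition functions range over fixed $C^0$-precompact sets. Record them to accuracy $r'$ on all balls meeting $U$. There are at most $\exp(C_{r'}\operatorname{vol}N_1(U))$ records.

Suppose $A$ and $B$ have the same record, and let $g_\alpha$ identify their gauges over $V_\alpha$. Using a faithful unitary representation of $G$, regard $g_\alpha$ as a section of a homomorphism bundle, with the connection $\nabla$ induced by $A$ and $B$. Then $|g_\alpha-g_{\alpha'}|+|\nabla g_\alpha|\le Cr'$. So on $U$, the section $\sum\chi_\alpha g_\alpha$ has covariant derivative $O(r')$ and is $O(r')$-close to the bundle of $G$-isomorphisms. Its fibrewise nearest-point projection $g$ satisfies $|g(B)-A|\le Cr'$. Take $r'$ small.

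**Step 2: a smoothing operator.** Let $\mathcal D=D+D^*$, and fix $\eta\in(0,1)$. Choose an even Schwartz function $f$ with compactly supported Fourier transform, such that $f(0)=1$ and $0\le f<1$ elsewhere.

We use the following standard facts [CGT]. If a function has Fourier transform supported in $[-\ell,\ell]$, the corresponding function of $\mathcal D$ enlarges supports by at most $\ell$. The operator $f(\mathcal D)$ has a smooth kernel, which depends locally and continuously on $A$.

Let $t_k(A)$ be the integral over $\Omega$ of the pointwise trace of $f^k(\mathcal D)$ on one-forms. The continuous functions $\mu\mapsto\int t_k\,d\mu$ decrease to $\beta(\mu)$. By compactness, their maximum is less than $\beta^*+\eta$ for some $k$. Replace $f$ by $f^k$, and let $\operatorname{supp}\hat f\subset[-\ell,\ell]$.

Put $\mathsf K_U=1_Uf(\mathcal D)1_U$ on one-forms, so $0\le\mathsf K_U\le1$. By (2), for each fixed $R$ and all large $n$,
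$$\operatorname{Tr}\mathsf K_U\le(\beta^*+\eta)|S_n|\qquad\text{for }U=N_R(X_n)\text{ and all }A\in\mathcal N.\tag{5}$$

**Step 3: from $L^2$ to $L^\infty$.** *Let $U\supset N_1(U')$ be bounded, $v=\operatorname{vol}U$ and $s>0$. The image under $f(\mathcal D)$ of an $L^2$ ball of radius $2s\sqrt v$ is covered by $e^{C_fv}$ sets of $L^\infty(U')$-diameter at most $s/2$.*

By linearity, assume the ball is centred at $0$ and $s=2$. At most $Cv$ balls $V_\alpha$ meet $U'$. For $b$ in the $L^2$ ball, let $n_\alpha$ be the least positive integer with $\|f(\mathcal D)b\|_{C^2(V_\alpha)}\le n_\alpha$. Since $f(\mathcal D)$ maps $L^2$ boundedly to $H^5$, Sobolev embedding gives $\sum n_\alpha^2\le C_fv$. There are at most $e^{C_fv}$ such sequences $(n_\alpha)$.

By Kolmogorov and Tikhomirov [KT], the ball of radius $n\ge1$ in $C^2$ of a four-dimensional ball is covered by $e^{Cn^2}$ sets of $C^0$-diameter at most $1$. Multiplying over $\alpha$ proves the claim.

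**Step 4: one change of scale.** *For $\theta\in(0,1)$ there are $R,r_0>0$ with the following property. Let $U\supset N_R(U')$ be bounded open sets and let $r\le r_0$. A subset of $\mathcal N$ that contains $A$ and has $\delta_U$-diameter $<r$ is covered by*
$$(3/\theta)^{\operatorname{Tr}\mathsf K_U/(1-\eta)}\,e^{C_f\operatorname{vol}U}\tag{6}$$
*sets of $\delta_{U'}$-diameter $<\theta r$.* Here $C_f$ does not depend on $\theta$.

Choose $m$ with $(1-\eta)^m\le\theta$. Put $p=f^{m+1}$ and $R=(m+1)\ell+3$. Write $1-p(x)=x^2g(x^2)$ and $q(x)=xg(x^2)$.

The operators $p(\mathcal D)$ and $q(\mathcal D)$ are bounded on $L^2$ and have propagation at most $(m+1)\ell$. Both are also bounded on $L^\infty$. For $p(\mathcal D)$ this holds because its kernel is bounded. For $q(\mathcal D)$, finite propagation gives a local $L^2$ bound, and we then apply the local $W^{1,5}$ elliptic estimate to $\mathcal Dq(\mathcal D)=1-p(\mathcal D)$.

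Each $B$ in the given set is isomorphic over $U$ to $A+a$ with $|a|<r$. Multiply $a$ by a cutoff supported in $U$ and equal to $1$ on $N_{R-1}(U')$. On the latter set, $d_A^+a=-(a\wedge a)^+=O(r^2)$. Since $DD^*$ is block diagonal,
$$a-p(\mathcal D)a=D^*g(DD^*)Da=d_Au+q(\mathcal D)(\sqrt2\,d_A^+a),$$
where $u$ is the $\Omega^0$ component of $q(\mathcal D)a$.

On $U'$, the last term is $O_m(r^2)$, while $u$ and $p(\mathcal D)a$ are $O_m(r)$. The identity then shows $d_Au=O_m(r)$. Therefore $e^u(A+a)=A+a-d_Au+O_m(r^2)$ on $U'$, and
$$\delta_{U'}\big(B,\,A+p(\mathcal D)a\big)\le C_mr^2.\tag{7}$$

By finite propagation, $p(\mathcal D)a=f(\mathcal D)\mathsf K_U^ma$ on $U'$. Let $V$ be the span of the eigenvectors of $\mathsf K_U$ with eigenvalue $>1-\eta$. Then $\dim V\le\operatorname{Tr}\mathsf K_U/(1-\eta)$.

Put $v=\operatorname{vol}U$, so $\|a\|_2\le r\sqrt v$. The form $\mathsf K_U^ma$ lies within $\theta r\sqrt v$ of the ball of radius $r\sqrt v$ in $V$. All these forms are therefore covered by $(3/\theta)^{\dim V}$ balls of $L^2$-radius $2\theta r\sqrt v$. Apply Step 3 with $s=\theta r$, and use (7) with $r_0\le\theta/(5C_m)$. This proves (6).

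**Step 5: iteration.** Given small $\varepsilon$, let $k$ be the least integer with $\theta^kr_0\le\varepsilon/2$. Choose an integer $R'$ with $2^{-R'}<\varepsilon/2$, and put $U_j=N_{R'+(k-j)R}(X_n)$ for $0\le j\le k$. Apply Step 1 on $U_0$ at scale $r_0$, and then apply Step 4 $k$ times. By (1) and (5),
$$\lim_n\frac{\log\#_n(\varepsilon)}{|S_n|}\le C_{r_0}\operatorname{vol}\Omega+k\Big(\frac{\beta^*+\eta}{1-\eta}\log\frac3\theta+C_f\operatorname{vol}\Omega\Big).$$
Divide by $\log(1/\varepsilon)$. Let $\varepsilon\to0$, then $\theta\to0$, and finally $\eta\to0$. ∎

## 4. Solving the ASD equation without a spectral gap

From now on $\mathcal R\ge0$. For any connection $A$, not necessarily ASD, put $\Delta_+=\nabla_A^*\nabla_A+\mathcal R$ and
$$\mathsf e(\phi)=|\nabla_A\phi|^2+\langle\mathcal R\phi,\phi\rangle,\qquad
\lambda_j(A)=\inf_\phi\frac{\int_{O_j}\mathsf e(\phi)}{\int_{O_j}|\phi|^2}.$$
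Here $\phi\in\Omega^+(\operatorname{ad}E)$, with no boundary condition. The function $\sqrt{\lambda_j}$ is Lipschitz in $A$ for the $L^\infty(O_j)$ norm.

Call $A$ *unobstructed* if there is no nonzero parallel $\phi$ with $\mathcal R\phi=0$. The spaces of such $\phi$ on $O_j$ are finite-dimensional and decrease with $j$. So $A$ is unobstructed exactly when $\lambda_j(A)>0$ for some $j$, and then this holds for all larger $j$.

Let $\mathcal W$ be the completion of $C_c^\infty$ in the norm $(\int_X\mathsf e)^{1/2}$. It embeds in $H^1_{\rm loc}$ when $A$ is unobstructed. It also does so for every $A$ on $\mathbb R^4$, by the Kato and Sobolev inequalities. In both cases, for bounded compactly supported $\zeta$, the equation $\Delta_+\phi=\zeta$ has a unique solution $\mathsf G\zeta\in\mathcal W$. The solutions $(\Delta_++z)^{-1}\zeta$ are bounded in $\mathcal W$, so they converge weakly to $\mathsf G\zeta$ as $z\downarrow0$. Put
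$$P=2d_A^*\mathsf G,\qquad La=a-Pd_A^+a .$$

If $A$ is ASD and $a\in C_c^\infty$, then $d_A^+La=0$ and $a-La\in\overline{d_A^*C_c^\infty}$. Thus $La$ is the orthogonal projection of $a$ onto $\ker d_A^+$. By (3),
$$La-\Pi a\ \text{ is exact.}\tag{8}$$

Fix $j$ and $\lambda>0$. Let $A=A_0+a_0$, where $A_0\in\mathcal M_d$ and $a_0$ is smooth with $\|a_0\|_{C^2}\le1$. Suppose $T\subset\Gamma$ is nonempty and
$$\lambda_j(\gamma^*A)\ge\lambda\quad\text{for all }\gamma\in T.$$
Put $K=\bigcup_{\gamma\in T}\gamma O_j$. No nondegeneracy is assumed outside $K$. For a function $f\ge0$, define
$$\nu(f)=\inf\{\sup w:\ w\ge0\text{ continuous on }X,\ \ \Delta w\ge f\text{ weakly on }X\setminus K\}.$$
This is monotone, homogeneous and countably subadditive. It vanishes on functions supported in $K$. Hence
$$\|\zeta\|_{\mathcal Y}=\|\zeta\|_{C^1}+\nu(|\zeta|)$$
defines a Banach space $\mathcal Y$ of self-dual forms. This norm is a variant of the Taubes norm, and the quadratic estimate below follows an idea of Taubes [Ta, D, MT1].

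**Proposition 5.** *There are $C,r_0>0$, independent of $A$ and $T$, with the following properties.*

*(a) $\mathsf G$ extends canonically to a linear right inverse of $\Delta_+$ on $\mathcal Y$, with*
$$\|\mathsf G\zeta\|_{C^2}\le C\|\zeta\|_{\mathcal Y},\qquad \nu(|\nabla_A\mathsf G\zeta|^2)\le C\|\zeta\|_{\mathcal Y}^2.$$

*(b) Let $a$ be smooth and supported in $K$, with $r:=\|a\|_{C^2}+\|F_A^+\|_{\mathcal Y}\le r_0$. There is a canonical smooth ASD connection $\operatorname{Sol}(a)$, continuous in $a$, with $\|\operatorname{Sol}(a)-A\|_{C^1}\le Cr$. If $A$ is ASD, then*
$$\|La\|_{C^1}\le Cr,\qquad\|\operatorname{Sol}(a)-A-La\|_{C^1}\le Cr^2.$$

*Proof.* (a) First let $\zeta$ be bounded, measurable and compactly supported. Put $\phi=(\Delta_++z)^{-1}\zeta$ with $z>0$. Then $\phi$ tends to zero at infinity. Let $m=\sup|\phi|$ and $u=m^2-|\phi|^2\ge0$. We have
$$\Delta u\ge2\mathsf e(\phi)-2m|\zeta|.\tag{9}$$
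The kernel of $(\Delta+1)^{-1}$ on functions is positive, has total mass $1$, and is at least some $c>0$ on every $\gamma O_j\times\gamma O_j$. So for $\gamma\in T$ and $x\in\gamma O_j$,
$$u(x)\ge c\int_{\gamma O_j}\big(2\mathsf e(\phi)+u\big)-2m\|\zeta\|_\infty\ge c'm^2-2m\|\zeta\|_\infty .$$
The second inequality uses $\lambda_j(\gamma^*A)\ge\lambda$ and $|\phi|^2+u=m^2$. Thus
$$\sup_K|\phi|^2\le(1-c')m^2+2m\|\zeta\|_\infty.$$

Kato's inequality gives $\Delta|\phi|\le|\zeta|$. If $w$ is admissible for $\nu(|\zeta|)$, then $|\phi|-w$ is subharmonic on $X\setminus K$ and has nonpositive upper limit at infinity. The maximum principle gives $m\le\sup_K|\phi|+\nu(|\zeta|)$. Combining the two bounds and letting $z\to0$,
$$\|\mathsf G\zeta\|_\infty\le C\big(\|\zeta\|_\infty+\nu(|\zeta|)\big).\tag{10}$$

For $\zeta\in\mathcal Y$, set $\mathsf G\zeta=\sum_\gamma\mathsf G(1_{\gamma\Omega}\zeta)$. By (10), all finite partial sums, with arbitrary signs, are uniformly bounded. The series therefore converges absolutely at each point. Its sum satisfies (10) and solves $\Delta_+\mathsf G\zeta=\zeta$. Schauder estimates give the $C^2$ bound.

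Finally, apply (9) to $\phi=\mathsf G\zeta$. If $w$ is admissible for $\nu(|\zeta|)$, then $u/2+mw$ is admissible for $\nu(|\nabla_A\phi|^2)$. This proves the quadratic estimate.

(b) By the Weitzenböck formula, $F^+(A+a+P\zeta)=0$ is equivalent to
$$\zeta=-F_A^+-d_A^+a-F_A^+*\mathsf G\zeta-\big((a+P\zeta)\wedge(a+P\zeta)\big)^+,$$
where $*$ is a fixed pointwise bilinear operation. Part (a) and the inequality $2xy\le x^2+y^2$ give $\nu(|P\zeta||P\zeta'|)\le C\|\zeta\|_{\mathcal Y}\|\zeta'\|_{\mathcal Y}$. Every term containing $a$ is supported in $K$.

For small $r$, the right side therefore maps a ball of radius $Cr$ in $\mathcal Y$ to itself, with Lipschitz constant $O(r)$. Let $\zeta$ be its fixed point and put $\operatorname{Sol}(a)=A+a+P\zeta$. This is smooth, by elliptic regularity for $\mathsf G\zeta$. If $F_A^+=0$, then $\|\zeta+d_A^+a\|_{\mathcal Y}\le Cr^2$, which gives the last estimate. ∎

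The construction uses only resolvents, series and iteration. It is therefore equivariant, and measurable in measurable families of data.

## 5. The lower bound

For $d>0$ and $e_0\in\mathbb R$, let $\mathcal E(d,e_0)$ be the set of ergodic measures $\mu$ such that:

- $\mu$ is supported in $\mathcal M_{d'}$ for some $d'<d$;
- $e(\mu)>e_0$;
- $\mu$-almost every connection is unobstructed.

**Proposition 6.** *If $\mathcal E(d,e_0)\ne\emptyset$, then $\operatorname{mdim}\mathcal M_d\ge4h^\vee e_0-\kappa\dim G$.*

If $\mathcal R$ is positive definite at some point, every connection is unobstructed. Then $\mathcal E(d,e_0)\neq\emptyset$ for every $e_0<\rho(d-)$, so Proposition 6 implies Theorem B.

We need a supply of test forms. Transport the frame at $o$ along a fixed path, take the radial gauge on a small ball about the endpoint, and write a fixed compactly supported $\mathfrak g$-valued one-form in that gauge. Countably many such choices give forms $b_i=b_i(A)$ whose span is dense in $L^2$ for every $A$. Each $b_i$ has a fixed support and $C^2$ norm bounded independently of $A$.

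Let $b_{\gamma,i}$ be the translate by $\gamma$ of $b_i(\gamma^*A)$, and put $W_{\gamma,i}(A)=W_i(\gamma^*A)$. Given $j$ and $\lambda$, we apply Proposition 5 with
$$T=T(A)=\{\gamma:\lambda_j(\gamma^*A)\ge\lambda\}.$$
For $\mu\in\mathcal E(d,e_0)$, we can make $\mu(1\in T)$ arbitrarily close to $1$ by taking $j$ large and then $\lambda$ small. By ergodicity, $T$ is then almost surely nonempty.

### Breaking symmetry

**Lemma 7.** *If $\mathcal E(d,e_0)\ne\emptyset$, it contains a measure for which $\operatorname{Aut}A$ acts trivially on $\mathcal H_A$ almost surely.*

*Proof.* Define the *size* of a compact Lie group to be the pair (dimension, number of components), ordered lexicographically. A proper closed subgroup has smaller size. The size of $\operatorname{Aut}A$ is almost surely constant for an ergodic measure. Choose $\mu\in\mathcal E(d,e_0)$ minimizing it, and suppose the conclusion fails for $\mu$.

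Then there are $i,j,\lambda$, with $\operatorname{supp}b_i\subset O_j$, such that the following event has positive probability: $1\in T$, and $\Pi b_i$ is not $\operatorname{Aut}A$-invariant. Let $(x_\gamma)$ be independent and uniform on $[-1,1]$, and independent of $A$. Put
$$a=\sum_{\gamma\in T}x_\gamma b_{\gamma,i},\qquad B_r=\operatorname{Sol}(ra)=A+rLa+O(r^2).$$
The law of $B_r$ is a factor of the product of an ergodic system with a Bernoulli shift, so it is ergodic. Since $\|B_r-A\|_{C^1}\le Cr$, this law belongs to $\mathcal E(d,e_0)$ for small $r$.

Let $\mathcal I_A$ be the vector space of smooth $w$ such that $gw-w$ is exact for every $g\in\operatorname{Aut}A$. On the event above, $Lb_i\notin\mathcal I_A$ almost surely, by (8) and Lemma 2. If $A$ and the other coordinates are fixed, at most one value of $x_1$ then gives $La\in\mathcal I_A$. So $La\notin\mathcal I_A$ with positive probability.

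Fix a sample for which $\operatorname{Aut}B_r$ has size at least that of $H=\operatorname{Aut}A$ along a sequence $r\to0$. For large $k$, consider the slice $G\times_HN$ at $\operatorname{hol}_k(A)$. The points whose stabilizer has at least the size of $H$ form the submanifold $G\times_HN^H$. Hence $d\operatorname{hol}_k(La)$ is tangent to this submanifold. It follows that $d\operatorname{hol}_k(gLa-La)$ is tangent to the orbit for every $g\in H$. By Lemma 3(a), $La\in\mathcal I_A$.

Thus, with positive probability, $\operatorname{Aut}B_r$ has smaller size than $\operatorname{Aut}A$ for all sufficiently small $r$. For a fixed small $r$ this has positive probability, hence probability one by ergodicity. This contradicts the choice of $\mu$. ∎

### Cubes from singular values

We use Vershynin's extension of the Sauer–Shelah–Pajor lemma [V, §2]. For a bounded convex set $\mathcal C\subset\mathbb R^k$,
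$$\#(\mathcal C\cap\mathbb Z^k)\le\sum_{J\subset\{1,\dots,k\}}\#\{\text{unit lattice cubes contained in }\operatorname{pr}_J\mathcal C\}.\tag{11}$$
Here $\operatorname{pr}_J$ is the coordinate projection, and $J=\emptyset$ contributes $1$.

**Lemma 8.** *Given $\sigma,\eta\in(0,1)$ and $C\ge1$, there is $c>0$ with the following property. Let $M$ be a real $N\times N$ matrix with $\|M\|_{\infty\to\infty}\le C$ and at least $k$ singular values $\ge\sigma$. Then there is a set $J$ with $|J|\ge k-\eta N$ and*
$$\operatorname{pr}_JM[-1,1]^N\supset[-c,c]^J.$$

*Proof.* Choose $c\in(0,1)$ with $c^{-\eta}>4C/\sigma$. We may assume $k>\eta N$. The sum of the squares of the $k\times k$ minors of $M$ is at least $\sigma^{2k}$. So some $k\times k$ submatrix $M'$ has $|\det M'|\ge(\sigma/2)^N$.

The set $(2c)^{-1}M'[-1,1]^k$ has volume at least $c^{-k}(\sigma/2)^N$. By averaging, some translate $\mathcal C$ of it contains at least that many lattice points. Each $\operatorname{pr}_J\mathcal C$ contains at most $(C/c)^{|J|}$ unit lattice cubes. The terms of (11) with $|J|<k-\eta N$ therefore total at most
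$$(2C)^Nc^{-k+\eta N}<c^{-k}(\sigma/2)^N.$$
So for some $J$ with $|J|\ge k-\eta N$, the set $\operatorname{pr}_JM'[-1,1]^k$ contains a cube of side $2c$. Being convex and symmetric, it contains $[-c,c]^J$. ∎

### Proof of Proposition 6

Take $\mu$ from Lemma 7 and put $\beta=\beta(\mu)$. By Lemma 1 it suffices to prove $\operatorname{mdim}\mathcal M_d\ge\beta$. Fix $\eta\in(0,1)$. Define bounded equivariant operators
$$\mathcal B_m:\ell^2(\Gamma)^m\to L^2,\quad x\mapsto\sum_{\gamma,\ i\le m}x_{\gamma,i}b_{\gamma,i},$$
$$\mathcal O_m:\mathcal H\to\ell^2(\Gamma)^m,\quad w\mapsto\big(dW_{\gamma,i}(w)\big)_{\gamma,\ i\le m}.$$
The second is bounded by elliptic estimates on $\mathcal H$.

As $m\to\infty$, the closed ranges of $\Pi\mathcal B_m$ increase and have dense union in $\mathcal H$. The kernels of $\mathcal O_m$ decrease to zero, by Lemmas 2, 3(b) and 7. So we can fix $m$ such that $\mathcal O_m\Pi\mathcal B_m$ has $\mu$-rank $>\beta-\eta$. Choose $j$ and $\lambda$ so that $O_j$ contains the supports of $b_1,\dots,b_m$ and $\mu(1\notin T)<\eta/m$. Then
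$$M=\mathcal O_m\Pi\mathcal B_m1_T$$
has $\mu$-rank $>\beta-2\eta$. Fix $\sigma\in(0,1)$ with $\tau\big(1_{(\sigma^2,\infty)}(M^*M)\big)>\beta-2\eta$.

Let $M_n=1_{S_n}M1_{S_n}$, a square matrix of size $m|S_n|$. For the blocks of $M$, the quantity $\mathbb E\|M_{\gamma,\gamma'}\|_{HS}^2$ is a summable function of $\gamma^{-1}\gamma'$. The Følner property therefore gives $\mathbb E\|[1_{S_n},M]\|_{HS}^2=o(|S_n|)$. By Cauchy–Schwarz, for each integer $l\ge1$,
$$|S_n|^{-1}\,\mathbb E\operatorname{Tr}(M_n^*M_n)^l\to\tau\big((M^*M)^l\big).$$
So the expected normalized spectral measures converge weakly. For every large $n$, we can thus choose $A$ for which $M_n$ has at least $(\beta-2\eta)|S_n|$ singular values $\ge\sigma$.

For finitely supported $x$, (8) gives
$$(Mx)_{\gamma,i}=dW_{\gamma,i}(L\mathcal B_m1_Tx).\tag{12}$$
By Proposition 5, $\|M_n\|_{\infty\to\infty}\le C$ independently of $n$ and $A$. Apply Lemma 8 with $\eta/m$ in place of $\eta$. We obtain $c>0$, independent of $n$, and a set $J\subset S_n\times\{1,\dots,m\}$ with $|J|\ge(\beta-3\eta)|S_n|$, such that $\operatorname{pr}_JM_n$ maps the unit cube onto a set containing $[-c,c]^J$.

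Triangulate $[-c,c]^J$, lift its vertices to the unit cube, and extend affinely. This gives a continuous map $y\mapsto x(y)$ with $\|x(y)\|_\infty\le1$ and $\operatorname{pr}_JM_nx(y)=y$. Put
$$\Phi(y)=\operatorname{Sol}\big(r\,\mathcal B_m1_Tx(y)\big).$$
For small $r>0$, independent of $n$, this is a continuous map $[-c,c]^J\to\mathcal M_d$. By (4), (12) and Proposition 5, after decreasing $r$ independently of $n$,
$$|W_{\gamma,i}(\Phi(y))-W_{\gamma,i}(A)-ry_{\gamma,i}|\le Cr^2\le rc/2\qquad\text{for }(\gamma,i)\in J.$$

So if $y$ and $y'$ lie on opposite faces of the cube, some $W_{\gamma,i}$ with $\gamma\in S_n$ and $i\le m$ differs by at least $rc$ at $\Phi(y)$ and $\Phi(y')$. The functions $W_1,\dots,W_m$ are uniformly continuous on $\mathcal M_d$. Hence $\operatorname{dist}_n(\Phi(y),\Phi(y'))\ge\varepsilon$ for some $\varepsilon>0$ independent of $n$.

By Lebesgue's covering theorem, a continuous map from a $|J|$-cube to a polyhedron of smaller dimension has a fibre meeting two opposite faces. Thus $w_n(\varepsilon)\ge|J|\ge(\beta-3\eta)|S_n|$. Let $n\to\infty$ and then $\eta\to0$. ∎

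## 6. Euclidean space

Let $X=\mathbb R^4$, $\Gamma=\mathbb Z^4$, $\Omega=[0,1)^4$ and $o=0$. Let $\mathfrak k_A$ be the space of parallel sections of $\operatorname{ad}E$. The parallel self-dual forms are $\mathcal P=\mathfrak k_A\otimes\Lambda^+\mathbb R^4$. So $A$ is unobstructed exactly when $\mathfrak k_A=0$.

**Proposition 9.** *If $0\le e_0<\rho(d-)$, then $\mathcal E(d,e_0)\ne\emptyset$.*

*Proof.* Choose $d'<d$ and an ergodic $\mu$ on $\mathcal M_{d'}$ with $e(\mu)>e_0$. Almost every $A$ is non-flat. If $\mathfrak k_A=0$ almost surely, we are done. Otherwise $\mathfrak k_A\ne0$ almost surely.

We construct one irreducible deformation by Kuranishi's method, approximate it by a compactly supported one, and insert copies at sparse random sites. For a perturbative construction near constant abelian fields on tori, compare [GGP].

**Step 1.** *For almost every $A$, every bounded solution of $\Delta_+\psi=0$ lies in $\mathcal P$.*

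It suffices to treat bounded sections $\psi$ of $\operatorname{ad}E$ with $\nabla_A^*\nabla_A\psi=0$. On the trivial subbundle spanned by $\mathfrak k_A$, this is Liouville's theorem.

The orthogonal complement $\mathcal V$ has no nonzero parallel section. By the pointwise ergodic theorem, there are $j$ and $\lambda>0$ such that, for almost every $A$, the inequality
$$\lambda\int_{\gamma+O_j}|\psi|^2\le\int_{\gamma+O_j}|\nabla_A\psi|^2\qquad\text{for all sections $\psi$ of }\mathcal V$$
holds for a set of $\gamma$ of density at least $1/2$.

If $\psi$ is a bounded harmonic section of $\mathcal V$, then $\Delta|\psi|^2=-2|\nabla_A\psi|^2$. Testing against a cutoff gives $\int_{N_R(x)}|\nabla_A\psi|^2=O(R^2)$. So the mean of $|\psi|^2$ over $N_R(x)$ is at most $\frac12\sup|\psi|^2+o(1)$ as $R\to\infty$. By subharmonicity, $|\psi(x)|^2\le\frac12\sup|\psi|^2$ for every $x$. Hence $\psi=0$.

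**Step 2.** *For almost every $A$, no nonzero $\xi\in\mathfrak k_A$ acts compactly on $\mathcal H_A$ by $\operatorname{ad}\xi$.*

Let $\xi_1,\dots,\xi_l$ be a basis of the subspace of $\mathfrak k_A$ acting compactly. Put $\mathcal V=\sum_i[\xi_i,\operatorname{ad}E]$, an equivariant field of parallel subbundles. The parallel endomorphism $\sum_i(\operatorname{ad}\xi_i)^2$ is invertible on $\mathcal V$ and compact on $\mathcal H(\mathcal V)$. So $\mathcal H(\mathcal V)$ has finite ordinary dimension, which is constant by ergodicity.

This constant bounds $|S_n|\dim_\mu\mathcal H(\mathcal V)$ for all $n$. Hence $\dim_\mu\mathcal H(\mathcal V)=0$, and $\mathcal V$ is flat by Lemma 1.

If $l\ge1$, the values of $F_A$ therefore centralize $\mathfrak m=[\xi_1,\mathfrak g]$ in each fibre. The subalgebra generated by $\mathfrak m$ is normalized by $\mathfrak m$ and by the centralizer of $\xi_1$, which together span $\mathfrak g$. It is thus a nonzero ideal, so it equals $\mathfrak g$. This forces $F_A=0$, a contradiction.

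Now fix a framed connection $A$ in the support of the lifted measure, satisfying Lemma 2 and Steps 1 and 2. Define a continuous quadratic map $Q$ from $L^2$ one-forms to $\mathcal P^*$ by
$$Q(v)(\psi)=\int\langle\psi,v\wedge v\rangle .$$

**Step 3.** *There are a finite-dimensional subspace $V\subset L(C_c^\infty)$ and a point $v_0\in V$ such that $Q(v_0)=0$ and $dQ_{v_0}:V\to\mathcal P^*$ is onto.*

Let $I_1,I_2,I_3$ be the complex structures corresponding to the standard basis $\omega_1,\omega_2,\omega_3$ of $\Lambda^+$. They act on one-forms. The equation $d_A^+v=0$ is equivalent to $d_A^*I_bv=0$ for $b=1,2,3$. So each $I_b$ preserves $\mathcal H$. For $\psi=\sum_b\xi_b\otimes\omega_b$,
$$Q(v)(\psi)=\tfrac12\langle\Theta_\psi v,v\rangle_{L^2},\qquad\Theta_\psi=\sum_bI_b\operatorname{ad}\xi_b .$$
The operator $\Theta_\psi$ is symmetric and preserves $\mathcal H$. The quaternion relations give
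$$\Theta_\psi+I_b^{-1}\Theta_\psi I_b=2I_b\operatorname{ad}\xi_b,\qquad Q(v)+\sum_bQ(I_bv)=0.\tag{13}$$

Let $\Sigma\subset\mathcal P^*$ be the set of limits of $Q$ along weakly null sequences in $\mathcal H$. If $\psi$ annihilates $\Sigma$, then $\Theta_\psi$ is compact on $\mathcal H$. By (13) and Step 2, $\psi=0$. So $\Sigma$ spans $\mathcal P^*$. By the second identity in (13), there are $m_1,\dots,m_q\in\Sigma$ that span $\mathcal P^*$ and sum to zero.

Choose $v_1,\dots,v_q$ successively, far along the corresponding weakly null sequences. We can make each $Q(v_i)$ arbitrarily close to $m_i$ and all cross terms arbitrarily small. Since $L(C_c^\infty)$ is dense in $\ker d_A^+$, we may move each $v_i$ into $L(C_c^\infty)$.

The quadratic map $t\mapsto Q(\sum t_iv_i)$ is then arbitrarily close to $t\mapsto\sum t_i^2m_i$. The latter has a zero with surjective derivative at $(1,\dots,1)$, and such a zero persists under small perturbations. Take $V=\operatorname{span}(v_i)$.

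**Step 4.** *Given $\delta>0$, there are $j$ and $\lambda>0$ such that, for every $\varepsilon>0$, some $a\in C_c^\infty$ satisfies*
$$\|a\|_{C^2}<\delta,\qquad\lambda_j(A+a)>\lambda,\qquad\|F^+_{A+a}\|_{L^1}+\|F^+_{A+a}\|_{C^2}<\varepsilon.\tag{14}$$

Let $\mathcal Y_1$ be the completion of the compactly supported smooth self-dual forms in the norm $\|\cdot\|_{L^1}+\|\cdot\|_{C^2}$. Let $\mathcal Z$ be the corresponding completion of one-forms in $\|\cdot\|_{L^2}+\|\cdot\|_{C^2}$.

By Kato's inequality, $|\mathsf G\zeta|$ is bounded by the Newtonian potential of $|\zeta|$. So $\mathsf G\zeta$ tends to zero at infinity and $\|\mathsf G\zeta\|_\infty\le C\|\zeta\|_{\mathcal Y_1}$. Also $\|\nabla_A\mathsf G\zeta\|_2^2\le\|\zeta\|_1\|\mathsf G\zeta\|_\infty$. With Schauder estimates, this shows that $P:\mathcal Y_1\to\mathcal Z$ is a bounded right inverse of $d_A^+$. The quadratic term is bounded from $\mathcal Z\times\mathcal Z$ to $\mathcal Y_1$.

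For small $v\in V$, the implicit function theorem gives a smooth solution $\zeta(v)\in\mathcal Y_1$ of
$$\zeta=-\big((v+P\zeta)\wedge(v+P\zeta)\big)^+,$$
with $\zeta(v)=O(|v|^2)$. Its pairing with $\mathcal P$ equals $-Q(v)+O(|v|^3)$. By Step 3 and the implicit function theorem again, for small $s>0$ there is $v_s=sv_0+O(s^2)$ with $\zeta(v_s)\perp\mathcal P$. Put
$$a_s=v_s+P\zeta(v_s)=sv_0+O(s^2)\quad\text{in }\mathcal Z.$$
Then $A+a_s$ is ASD.

We claim that $A+a_s$ is unobstructed for small $s>0$. Otherwise there are sections $\xi_s$ of unit length with $d_A\xi_s=-[a_s,\xi_s]$, along a sequence $s\to0$. A subsequence converges locally uniformly to some nonzero $\xi\in\mathfrak k_A$. The form $[\xi,v_0]=\lim d_A(\xi_s/s)$ is then exact. It also lies in the $L^2$ kernel of $d_A^+$. By (3) and Lemma 2, it belongs to $\overline{d_AC_c^\infty}$.

For $w\in V$ we have $d_A^*I_1w=0$, and therefore
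$$dQ_{v_0}(w)(\xi\otimes\omega_1)=-\langle[\xi,v_0],I_1w\rangle_{L^2}=0.$$
This contradicts Step 3 and proves the claim.

Fix a small $s$ with $\|a_s\|_{C^2}<\delta$, and then $j,\lambda$ with $\lambda_j(A+a_s)>\lambda>0$. Write $v_s=Lb$ with $b\in C_c^\infty$. Then $a_s=b+P\zeta'$, where $\zeta'=\zeta(v_s)-d_A^+b$ is orthogonal to $\mathcal P$.

A continuous functional on $\mathcal Y_1$ annihilating $\Delta_+C_c^\infty$ is a harmonic distribution, with bounds uniform over all unit balls. By interior estimates it is a bounded smooth section. By Step 1 it lies in $\mathcal P$. The Hahn–Banach theorem therefore gives $\phi_k\in C_c^\infty$ with $\Delta_+\phi_k\to\zeta'$ in $\mathcal Y_1$.

The compactly supported forms
$$a^{(k)}=b+P\Delta_+\phi_k=b+2d_A^*\phi_k$$
converge to $a_s$ in $\mathcal Z$. Moreover $d_A^+a^{(k)}\to d_A^+a_s$ in $\mathcal Y_1$. Hence $F^+(A+a^{(k)})\to0$ in $\mathcal Y_1$, which proves (14).

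**Step 5: random insertion.** Choose $\delta$ small, obtain $j$ and $\lambda$, and then choose $\varepsilon$ small. Take $a$ as in (14), supported in $N_R(0)$, where $N_R(0)\supset O_j$.

Using radial gauges at the origin, transplant $a$ to nearby framed connections. The strict inequalities (14) persist on a neighbourhood $\mathcal U$ of $A$, and $\mathcal U$ has positive measure.

Let $A'$ have law $\mu$, and attach independent uniform labels to the points of $\mathbb Z^4$. Let $T$ consist of those $\gamma$ such that $\gamma^*A'\in\mathcal U$ and $\gamma$ has the largest label within distance $10R$. Almost surely $T$ is nonempty and $10R$-separated. Add the transplanted form at each $\gamma\in T$, and call the resulting connection $\hat A$. Then $\lambda_j(\gamma^*\hat A)>\lambda$ for $\gamma\in T$.

We claim that $\nu(|F^+_{\hat A}|)\le C\varepsilon$, with $C$ independent of $R$. Translate one site to the origin, and let $f$ be the restriction of $|F^+_{\hat A}|$ to $N_R(0)$. Its Newtonian potential $U_f$ satisfies $0\le U_f\le C\varepsilon$ everywhere, and $U_f\le\varepsilon|x|^{-2}$ for $|x|\ge2R$. Put $w_1=U_f-2\varepsilon|x|^{-2}$ and $c=\varepsilon/(8R^2)$, and define
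$$w_0=\begin{cases}w_1,&1\le|x|\le2R,\\ \min(w_1,-c),&|x|\ge2R.\end{cases}$$
We have $w_1<-c$ near $|x|=2R$, and a minimum of harmonic functions is superharmonic. So $\Delta w_0\ge f$ on $|x|>1$. Also $|w_0|\le C\varepsilon$, and $w_0=-c$ for $|x|\ge4R$.

The functions belonging to different sites therefore patch together. Extend the result continuously over the unit balls about the sites, which lie in $K$, and add a constant of size $C\varepsilon$ to make it nonnegative. This proves the claim.

Thus $\|F^+_{\hat A}\|_{\mathcal Y}\le C\varepsilon$. The constants in Proposition 5 were fixed by $j$ and $\lambda$, before $\varepsilon$ was chosen. For small $\varepsilon$, that proposition gives an ASD connection $B$ with $\|B-\hat A\|_{C^1}\le C_{j,\lambda}\,\varepsilon$.

For $\gamma\in T$ we still have $\lambda_j(\gamma^*B)>0$, so $B$ is unobstructed. Its law is a factor of the product of an ergodic system with a Bernoulli shift, hence ergodic. Finally $\|B-A'\|_{C^1}\le\delta+C_{j,\lambda}\varepsilon$. So for small $\delta$ and $\varepsilon$, the law of $B$ lies in $\mathcal E(d,e_0)$. ∎

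### Proof of Theorem C

As for Brody curves [MT3], scaling removes the exceptional values. Pullback by $x\mapsto tx$ multiplies curvature bounds by $t^2$ and energy density by $t^4$. Hence $\rho(d)=\rho(1)d^2$, which is continuous in $d$.

Propositions 6 and 9 now give $\operatorname{mdim}\mathcal M_d\ge4h^\vee\rho(d)$; this is trivial if $\rho(d)=0$. Theorem A bounds both mean dimensions above by the same number.

It remains to evaluate $\rho$. Every constant ASD two-form with values in a Cartan subalgebra is the curvature of a connection with linear potential. For the Euclidean norm, such a connection attains $|F|\equiv d$. So $\rho(d)=d^2/(8\pi^2)$.

For the operator norm, $|F|^2\le3|F|_{\rm op}^2$ because $\dim\Lambda^-=3$. If $\operatorname{rank}G\ge3$, equality holds for $F=d\cdot\sum_b\xi_b\otimes\sigma_b$, where the $\xi_b$ are commuting and orthonormal and the $\sigma_b$ are an orthonormal basis of $\Lambda^-$. So $\rho(d)=3d^2/(8\pi^2)$. ∎
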